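\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Perr}{P_{\mathrm{error}}}
\newcommand{\Pdet}{P_{\mathrm{det}}}
\allowdisplaybreaks

\begin{document}
\title{Overlap Detection of Noisy Shotgun Reads\\ from Sources with Memory}
\author{Claude}
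\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two reads of length $\beta\log n$ are taken at random locations of a sequence of length $n$, and their overlap is to be detected. Luria and Weinberger found the Bayesian error probability for noiseless reads of a rapidly mixing source, and for memoryless sources and channels. They conjectured that in general it is governed by the mutual information rate $\cI$ between two reads of the same fragment. We determine when this is true. For every stationary ergodic source and ergodic substitution channel, both possibly with memory, the error probability is at least $(2-o(1))\min\{\beta,1/\cI\}\frac{\log n}{n}$. This is attained if a single uniform mixing coefficient of the source is below one, or if its first $n$ absolute regularity coefficients sum to $o(\log n)$. Neither condition can be weakened: the conjecture is false under ergodicity alone. We also give a necessary and sufficient condition, and show that the errors made on a typical read obey the formula with no mixing assumption. Under deletions and insertions, the same formula governs the decision whether an overlap exists.
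\end{abstract}

\section{Introduction}

Two listeners each catch a few seconds of a long radio broadcast, both through static. Did they hear the same moment, and if so, how are their excerpts offset? Agreement between the excerpts is evidence of an overlap. Its weight depends on how predictable the broadcast is, on the static, and on whether the station replays its material. The same three issues arise in DNA shotgun sequencing, where a genome with memory and repeats is observed through short noisy reads. In this paper we find the Bayesian error probability of overlap detection when memory and noise are both present, and we identify when repeats change the answer.

\subsection{Motivation and Background: Overlaps and Recurrence}

The information-theoretic study of shotgun sequencing \cite{MBT}, which builds on the coverage analysis of \cite{LanderWaterman}, concerns reads of length $\ell=\beta\log n$ from a sequence of length $n$. Luria and Weinberger \cite{LW} isolated the problem of detecting the overlap of one pair of reads. Always declaring ``no overlap'' errs with probability about $2\beta\frac{\log n}{n}$, so the quantity of interest is $\phi:=\lim\frac{n}{\log n}\Perr^*$, where $\Perr^*$ is the minimal error probability. They proved that $\phi$ equals
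\begin{equation}\label{eq:phi0}
\phi_0:=2\left[\beta\wedge\frac1{\cI}\right]
\end{equation}
in two settings.

In the first, the reads are noiseless and $\cI$ is the entropy rate. The upper bound \cite[Th.~6]{LW} assumes summable mixing coefficients $d(s)$, a finite R\'enyi entropy rate of order $-\infty$, and an aperiodicity condition. The lower bound \cite[Th.~9]{LW} assumes that $d(s)$ decays polynomially, with an exponent that grows with $\beta$. In the second setting, the source and the channel are memoryless, and $\cI$ is the mutual information between two noisy copies of one symbol \cite[Ths.~12, 13]{LW}.

They conjectured \cite[Sec.~V]{LW} that for sources with memory and noisy reads, perhaps with memory in the channel, the formula holds with the mutual information rate.\footnote{The conjecture is displayed there without the factor $2$, which accounts for the two signs of the overlap and appears in their theorems.} They also asked about deletions and insertions. We know of no later progress on either question.

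Our methods come from the theory of recurrence times. In an ergodic process of entropy rate $\cH$, a typical word of length $t$ first recurs after $e^{t\cH+o(t)}$ steps \cite{WZ,OW}. We adapt the two halves of the proof in \cite{Kontoyiannis}: Kac's lemma \cite{Kac}, and conditioning on the infinite past. Approximate matches between independent processes are treated in \cite{DK}. Shields \cite{Shields} showed that ergodic processes can nevertheless contain very long repeats, and our counterexamples are in that spirit; see \cite{Debowski} for repeats under summable mixing rates. Thresholding the information density is standard in channel coding \cite{VH}, and mutual information rates also govern the matching of databases with independent rows \cite{SGE,BE}. In our problem the competing reads come from one dependent sequence, and false alarms must be controlled in expectation, at the scale $\frac{\log n}{n}$.

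\subsection{Our Results}

We first treat substitution channels, including all memoryless and all indecomposable finite-state channels.
\begin{itemize}
\item The lower bound $\phi_0$ holds for every stationary ergodic source. It is attained if $d(s)<1$ for some $s$, or if the absolute regularity coefficients satisfy $\sum_{s\le n}b(s)=o(\log n)$ (Theorem~\ref{thm:main}). This proves the conjecture under either condition. Each is weaker than the assumptions that \cite{LW} makes for noiseless reads.
\item For every stationary ergodic source, the optimal number of errors made when one read is compared with reads from all $n$ locations is $(\phi_0+o(1))\log n$ in probability (Theorem~\ref{thm:typical}).
\item The mean of this number can be larger. There is an ergodic source of nearly full entropy with $\phi=2\beta$ for every $\beta$, and the rate $o(\log n)$ above is sharp (Theorem~\ref{thm:counter}). For memoryless channels, and some channels with memory, we characterize the sources for which $\phi=\phi_0$ for all $\beta$ (Theorem~\ref{thm:iff}).
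\end{itemize}
We then treat arbitrary channels, and deletions and insertions in particular (Theorem~\ref{thm:general} and Proposition~\ref{prop:deletion}).

\subsection{Paper Outline}

Sec.~\ref{sec:formulation} sets up the problem. Sec.~\ref{sec:main} presents the detector and the main theorems, Sec.~\ref{sec:range} determines their range of validity, and Sec.~\ref{sec:indel} addresses synchronization errors. Sec.~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Problem Formulation}\label{sec:formulation}

\subsection{Notation Conventions}

Logarithms are natural; (\ref{eq:phi0}) does not depend on the base. We write $X_i^j=(X_i,\dots,X_j)$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $1/0=\infty$. The entropy rate of a stationary process $\bZ$ is $\cH(\bZ)$. The information density of a pair $(A,B)$ is $\imath(A;B):=\log\frac{\mathrm{d}P_{AB}}{\mathrm{d}(P_A\otimes P_B)}(A,B)$, and its mean is $I(A;B)$. Total variation distance is denoted $\|\cdot\|_{\mathrm{TV}}$. Asymptotic statements as $n\to\infty$ are uniform in the lag $k$, $|k|<\ell$, and in the detector.

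\subsection{Problem Setting}

Let $\bX=\{X_i\}_{i\in\mathbb Z}$ be a stationary process over a finite alphabet $\cX$, and let $\ell=\lfloor\beta\log n\rfloor$ with $\beta>0$ fixed. A \emph{reading kernel} is a sequence of channels $W_\ell$ from $\cX^\ell$ to finite sets.

We use the sampling model of \cite{LW}. The first fragment starts at $J$, which is uniform on $\{1,\dots,n\}$. Let $\cK$ be the interval $\{1-J,\dots,n-J\}$, shifted by the least amount needed to contain all $k$ with $|k|<\ell$. The second fragment starts at $J+K$, where the \emph{lag} $K$ is uniform on $\cK$. The signed overlap is $T=\ell-K$ if $0\le K<\ell$, it is $T=-(\ell+K)$ if $-\ell<K<0$, and it is $T=0$ otherwise.

By stationarity we may move the first fragment to $X_1^\ell$. Let $U$ be its read, and for every $j\in\mathbb Z$ let $V_j$ be a read of $X_{j+1}^{j+\ell}$. All reads are conditionally independent given $\bX$, and independent of $(\cK,K)$. The detector observes $(U,V_K)$. Let $P_j$ be the law of $(U,V_j)$, let $Q$ be the law of a single read, and set
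\[
\imath_k(u,v):=\log\frac{P_k(u,v)}{Q(u)Q(v)},\qquad \nu:=\sum_{\ell\le|j|\le n}w_jP_j,\qquad w_j:=\P[j\in\cK].
\]
We abbreviate $\imath_k(U,V_k)$ to $\imath_k$. Note that $1-(|j|+2\ell)/n\le w_j\le1$.

A detector is a family of disjoint regions $\cD_k$, $|k|<\ell$. On $\cD_k$ it declares the overlap that corresponds to the lag $k$, and outside $\cD:=\bigcup_k\cD_k$ it declares $T=0$. Its error probability satisfies
\begin{equation}\label{eq:decomp}
n\Perr=\sum_{|k|<\ell}\left[P_k(\cD_k^c)+\nu(\cD_k)\right].
\end{equation}
Let $N$ be the number of $j\in\cK$ for which the detector errs on $(U,V_j)$, so that $\E N=n\Perr$. Let $F(\cD)$ be the number of $j\in\cK$ with $|j|\ge\ell$ and $(U,V_j)\in\cD$. These are the false alarms, and $\E F(\cD)=\nu(\cD)$.

To include deletions and insertions, we let each source symbol produce a word from a finite set $\cY$ of words, which may contain the empty word. Concatenation is denoted $\langle\cdot\rangle$.

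\begin{defn}[Ergodic kernels]\label{def:kernel}
The kernel is \emph{ergodic} for $\bX$ if there are a stationary ergodic process $\bZ=\{(Y_i,\tilde Y_i)\}$ over $\cY^2$ and integers $m=o(\ell)$ with the following property. For each $|k|<\ell$, the reads can be realized jointly with $\bZ$ as $U=\langle U_1,\dots,U_\ell\rangle$ and $V_k=\langle V_{k,1},\dots,V_{k,\ell}\rangle$, with words in $\cY$, so that with probability $1-o(1)$,
\begin{equation}\label{eq:coupling}
U_i=Y_i\quad\text{and}\quad V_{k,i}=\tilde Y_{k+i}\qquad\text{for all }m<i\le\ell-m.
\end{equation}
An ergodic kernel is \emph{synchronous} if $\cY$ consists of single letters. A synchronous kernel is \emph{consistent} if $(U,V_j)$ has the law of $(Y_1^\ell,\tilde Y_{j+1}^{j+\ell})$ for all $\ell$ and $j$.
\end{defn}

For an ergodic kernel, the \emph{mutual information rate} is
\begin{equation}\label{eq:rate}
\cI:=\lim_{\ell\to\infty}\frac1\ell I(U;V_0)=\lim_{t\to\infty}\frac1tI\big(\langle Y_1^t\rangle;\langle\tilde Y_1^t\rangle\big).
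\end{equation}
Lemma~\ref{lem:stable} shows that the limits exist and agree. For noiseless reads, $\cI=\cH(\bX)$.

\begin{example}\label{ex:kernels}
Let $\bX$ be ergodic. Recall that the product of an ergodic process and an independent weakly mixing process is ergodic. Hence every memoryless channel is an ergodic kernel, even with deletions and boundedly many insertions per symbol, and it is consistent if it only substitutes letters. A channel $Y_i=g(X_i,S_i)$, driven by a fresh copy of a stationary weakly mixing noise $\{S_i\}$ for each read, is also consistent. This covers burst noise.

An indecomposable finite-state channel, with any initial state, is synchronous. Indeed, by \cite[Th.~4.6.3]{Gallager} there is an $r$ such that, for each input of length $r$, some state is reachable from all initial states. Draw an output and a next state independently for each time, state and input letter. Any two state trajectories then merge within $r$ steps with probability bounded below, whatever the input. Coupling from the past \cite{PW} defines $Y$ and $\tilde Y$ as stationary functions of $\bX$ and of i.i.d.\ noise, and (\ref{eq:coupling}) holds with $m=\lceil\sqrt\ell\,\rceil$.
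\end{example}

\begin{defn}[Mixing conditions]\label{def:mixing}
For $s\ge1$, let
\begin{align*}
d(s)&:=\sup\left\{\left|\P[\mathcal F\mid\mathcal E]-\P[\mathcal F]\right|:\ \mathcal E\in\sigma(X_{-\infty}^0),\ \P[\mathcal E]>0,\ \mathcal F\in\sigma(X_s^\infty)\right\},\\
b(s)&:=\big\|P_{X_{-\infty}^0X_s^\infty}-P_{X_{-\infty}^0}\otimes P_{X_s^\infty}\big\|_{\mathrm{TV}}.
\end{align*}
We consider the conditions
\[
\text{(M1)}\quad d(s)<1\text{ for some }s,\qquad\qquad\text{(M2)}\quad\sum_{s=1}^nb(s)=o(\log n).
\]
\end{defn}

Here $d(s)$ is the coefficient used in \cite{LW}, usually called the uniform mixing coefficient, and $b(s)$ is the coefficient of absolute regularity. Both are non-increasing, and $b(s)\le d(s)\le1$ \cite{Bradley}.

\section{Overlap Detection for Synchronous Reading Kernels}\label{sec:main}

\subsection{The Detection Rule}

We decide separately whether there is an overlap and where it is. For $\epsilon>0$, an overlap is declared on the set
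\begin{equation}\label{eq:test}
\cA_\epsilon:=\Big\{(u,v):\ \max_{|k|<\ell}\imath_k(u,v)>(1+\epsilon)\log n\Big\}.
\end{equation}
Its value is then supplied by the following estimator, which needs no mixing assumption.

\begin{prop}\label{prop:align}
Let the kernel be synchronous with $\cI>0$. There are estimators $\hat K(u,v)$ such that, for every $\delta>0$, we have $P_k[\hat K\ne k]=o(1)$ uniformly over $|k|\le(1-\delta)\ell$.
\end{prop}

\subsection{Error Probability Analysis}

\begin{thm}\label{thm:main}
Let $\bX$ be stationary and ergodic, and let the kernel be synchronous. Then
\[
\Perr^*\ge\left[1-o(1)\right]\cdot2\left[\beta\wedge\frac1\cI\right]\frac{\log n}{n}.
\]
If $\bX$ satisfies (M1) or (M2), then also
\[
\Perr^*\le\left[1+o(1)\right]\cdot2\left[\beta\wedge\frac1\cI\right]\frac{\log n}{n}.
\]
\end{thm}

\begin{thm}\label{thm:typical}
Let $\bX$ be stationary and ergodic, and let the kernel be synchronous. For every sequence of detectors and every $\delta>0$, we have $\P[N<(\phi_0-\delta)\log n]\to0$. For some sequence of detectors, $N/\log n\to\phi_0$ in probability.
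\end{thm}

\paragraph*{The main ideas of the proof}
The lower bound of \cite{LW} compares the likelihood under $T=0$ with a product law, word by word, and this needs fast mixing. We never evaluate that likelihood. The past of any stationary process carries only $o(\ell)$ information about the next $O(\ell)$ symbols. So if the overlap is short, then at a cost of a factor $n^{1-\Omega(1)}$, we may treat $U$ as independent of its partner and of all earlier reads together. By recurrence, a partner that the detector accepts is then almost always accompanied by many earlier reads that it also accepts. Short overlaps can therefore be detected only at the price of more false alarms than there are overlaps.

The same change of measure shows that, with high probability, the test (\ref{eq:test}) makes no false alarm at any of the $n$ locations. Mixing is needed only to bound the mean number of false alarms on the exceptional event.

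\paragraph*{The mixing assumptions}
Summability of $d(s)$ implies both (M1) and (M2). Condition (M1) asks for no decay at all, and (M2) holds whenever $b(s)=o(1/s)$. No aperiodicity or R\'enyi entropy assumption is needed.

\begin{example}[Markov and hidden Markov sources]
An irreducible finite Markov chain, periodic or not, with stationary law $\pi$ has $d(1)\le1-\min_x\pi(x)$. So it satisfies (M1), and so does any function of it. For such a source and any synchronous kernel of Example~\ref{ex:kernels}, $\phi=2[\beta\wedge1/\cI]$. This includes the Markov source with memoryless noise, which \cite{LW} singles out as a difficulty.
\end{example}

\section{The Range of Validity of the Formula}\label{sec:range}

\subsection{A Necessary and Sufficient Condition}

For a consistent kernel, let $P_j^{(t)}$ be the law of $(Y_1^t,\tilde Y_{j+1}^{j+t})$, and define the random variable
\[
R_t(L):=\sum_{t\le|j|\le L}\frac{P_j^{(t)}(Y_1^t,\tilde Y_1^t)}{P_0^{(t)}(Y_1^t,\tilde Y_1^t)}.
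\]
For noiseless reads, $R_t(L)=2\sum_{t\le j\le L}\P[X_{j+1}^{j+t}=x\mid X_1^t=x]$, evaluated at $x=X_1^t$. This is the conditional expected number of recurrences of the observed word within distance $L$.

\begin{thm}\label{thm:iff}
Let the kernel be consistent with $\cI>0$. Then $\frac n{\log n}\Perr^*\to\phi_0$ for every $\beta>0$ if and only if, for every $0<\gamma<\cI$,
\[
R_t(e^{\gamma t})\to0\quad\text{in probability as }t\to\infty.
\]
\end{thm}

For noiseless reads, the theorem of \cite{WZ,OW} says that a recurrence within distance $e^{\gamma t}$ is unlikely. Theorem~\ref{thm:iff} requires the conditional \emph{mean} number of recurrences to vanish as well. This can fail.

\subsection{Sharpness of the Mixing Conditions}

\begin{thm}\label{thm:counter}
Let $|\cX|\ge2$.
\begin{enumerate}
\item[(a)] There are stationary ergodic sources, with entropy rate arbitrarily close to $\log|\cX|$ and $b(s)=O(s^{-1}\log^3s)$, for which $\frac n{\log n}\Perr^*\to2\beta$ for every $\beta>0$ and every reading kernel.
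\item[(b)] Let $\bar b(s)$ be non-increasing with limit $0$, and suppose that $\sum_{s\le n}\bar b(s)\ne o(\log n)$. Then there is a stationary ergodic source with $b(s)\le\bar b(s)$ for all $s$ such that, for noiseless reads and some $\beta$, we have $\limsup\frac n{\log n}\Perr^*>\phi_0$.
\end{enumerate}
\end{thm}

Part (b) shows that (M2) is the weakest sufficient bound on $b(s)$. Since $d(s)\le1$ always holds, part (a) shows that (M1) is the weakest sufficient condition on $d(s)$.

\paragraph*{The main ideas of the proof}
We insert rare tandem repeats into an i.i.d.\ sequence. The repeated unit is itself a sample of the source, and it is longer than a read. A read from inside a repeat therefore looks typical. Although few reads fall in repeats, each one that does has many false partners, and in total they outnumber the true ones.

\section{General Reading Kernels and Synchronization Errors}\label{sec:indel}

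Let $\Pdet^*\le\Perr^*$ be the minimal error probability in deciding only whether $T=0$, and let
\[
\Lambda_n(a):=\sum_{|k|<\ell}\P[\imath_k\le a\log n].
\]

\begin{thm}\label{thm:general}
For every stationary source, every reading kernel and every $\epsilon>0$,
\[
n\Pdet^*\ge\Lambda_n(1-\epsilon)-o(\log n).
\]
Under (M1) or (M2), also $n\Pdet^*\le\Lambda_n(1+\epsilon)+o(\log n)$. In particular, under (M1) or (M2), every ergodic kernel, synchronous or not, has $\frac n{\log n}\Pdet^*\to2[\beta\wedge1/\cI]$.
\end{thm}

Deletions do, however, make the exact value of $T$ unrecoverable.

\begin{prop}\label{prop:deletion}
Let the source and the channel be memoryless, and suppose that a symbol produces the empty word with probability $p\in(0,1)$. Then $\frac n{\log n}\Perr^*\to2\beta$.
\end{prop}

\section{Conclusion}\label{sec:conclusion}

The mutual information rate determines the errors made on a typical read for every ergodic source. It determines the Bayesian error probability under either of two sharp mixing conditions, but not in general. We have not found the value of $\phi$ for every source that violates the condition of Theorem~\ref{thm:iff}. It would also be natural to study approximate recovery of $T$ under deletions, and the second-order term of $\Perr^*$ for Markov sources.

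\appendices

\section{Proofs for Section \ref{sec:main}}

\subsection{Information Densities}

For a stationary process $\bZ$ over a finite alphabet, the chain rule gives
\begin{equation}\label{eq:Delta}
\Delta_{\bZ}(t):=H(Z_1^t)-t\cH(\bZ)=I(Z_1^t;Z_{-\infty}^0)=I(Z_1^t;Z_{t+1}^\infty).
\end{equation}
This quantity is non-decreasing in $t$ and is $o(t)$. We also use two standard facts.

\begin{lem}\label{lem:basic}
Let $A$ be finite-valued.
\begin{enumerate}
\item[(i)] For every set $\mathcal E$, $\ \P[(A,B)\in\mathcal E,\ \imath(A;B)\le a]\le e^a(P_A\otimes P_B)(\mathcal E)$.
\item[(ii)] If $A'$ is a function of $A$ and $B'$ is a function of $B$, then
\[
\E|\imath(A;B)-\imath(A';B')|\le I(A;B)-I(A';B')+1.
\]
In particular, $\E|\imath(A;B)|\le I(A;B)+1$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Part (i) is a change of measure. For (ii), the difference $D$ of the two densities satisfies $\E e^{-D}\le1$. Its negative part is at most $e^{-D-1}$, so $\E|D|\le\E D+2/e$.
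\end{IEEEproof}

\begin{lem}\label{lem:stable}
For an ergodic kernel, the limits in (\ref{eq:rate}) exist and agree, and
\[
\max_{|k|<\ell}\E\big|\imath_k-(\ell-|k|)\cI\big|=o(\ell).
\]
\end{lem}
\begin{IEEEproof}
\emph{Step 1.} We prove an equipartition property for concatenations by cutting into blocks, as in \cite{Dobrushin}. Let $\xi_a^c$ denote $\langle Y_a^c\rangle$, or $\langle\tilde Y_a^c\rangle$, or the pair of them. Then $H(\xi_1^t)$ is subadditive, so $H(\xi_1^t)/t$ has a limit $h$. Put $f_t:=-\log P(\xi_1^t)$. We claim that $f_t/t\to h$ in $L^1$.

Fix $r$, and define a law $Q'$ for $\xi_1^t$ as follows. Choose a residue $a$ modulo $r$ uniformly. Draw the blocks $\xi_{i+1}^{i+r}$ with $i\equiv a$ and $0\le i\le t-r$ independently from their marginal law. Draw the remaining symbols of $Z_1^t$, of which there are fewer than $2r$, uniformly, and concatenate. Bounding $Q'$ from below by each residue and averaging the logarithms gives
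\[
-\log Q'(\xi_1^t)\le C_r+\frac1r\sum_{i=0}^{t-r}-\log P(\xi_{i+1}^{i+r}),
\]
with $C_r$ independent of $t$. By the ergodic theorem, the right side divided by $t$ tends to $H(\xi_1^r)/r$ in $L^1$. Also $\E[f_t+\log Q'(\xi_1^t)]^+\le1$, because $\E[Q'(\xi_1^t)/P(\xi_1^t)]\le1$. Letting $t\to\infty$ and then $r\to\infty$ yields $\E[f_t/t-h]^+\to0$. Since $\E f_t/t\to h$, the claim follows.

Combining the three choices of $\xi$, we see that the second limit in (\ref{eq:rate}) exists. Calling it $\cI$, we have
\begin{equation}\label{eq:L1}
\E\big|\imath(\langle Y_1^t\rangle;\langle\tilde Y_1^t\rangle)-t\cI\big|=o(t).
\end{equation}

\emph{Step 2.} Let $k\ge0$; for $k<0$ exchange the roles of the reads. Put
\[
A=\langle Y_1^k\rangle,\quad B=\langle Y_{k+1}^\ell\rangle,\quad\tilde B=\langle\tilde Y_{k+1}^\ell\rangle,\quad C=\langle\tilde Y_{\ell+1}^{\ell+k}\rangle.
\]
On the event (\ref{eq:coupling}), $U$ and $(A,B)$ determine each other given $4m$ boundary words and the length of $A$. Both take at most $e^{O(\ell)}$ values. Hence $H(U\mid A,B)+H(A,B\mid U)=o(\ell)$, and the same holds for $V_k$ and $(\tilde B,C)$. Comparing each of $\imath_k$ and $\imath(A,B;\tilde B,C)$ with $\imath(U,A,B;V_k,\tilde B,C)$ by Lemma~\ref{lem:basic}(ii), we get $\E|\imath_k-\imath(A,B;\tilde B,C)|=o(\ell)$. Next, by (\ref{eq:Delta}),
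\[
I(A,B;\tilde B,C)-I(B;\tilde B)\le I(A;B,\tilde B,C)+I(B,\tilde B;C)\le2\Delta_{\bZ}(\ell).
\]
So $\E|\imath_k-\imath(B;\tilde B)|=o(\ell)$, again by Lemma~\ref{lem:basic}(ii). Now apply (\ref{eq:L1}) with $t=\ell-k$. The case $k=0$ gives the first limit in (\ref{eq:rate}).
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:align}}

\emph{Step 1: large shifts.} Let $\mathcal B_r\subset\cY^r\times\cY^r$ be the set on which the information density of $(Y_1^r,\tilde Y_1^r)$ exceeds $r\cI/2$. We claim that almost surely, for all large $r$,
\begin{equation}\label{eq:shifts}
(Y_1^r,\tilde Y_1^r)\in\mathcal B_r\quad\text{and}\quad(Y_1^r,\tilde Y_{j+1}^{j+r})\notin\mathcal B_r\ \text{ for all }r\le|j|\le r^2.
\end{equation}
The first statement follows from the Shannon--McMillan--Breiman theorem \cite[Th.~16.8.1]{CT}, applied to $Y$, $\tilde Y$ and $\bZ$.

For the second, let $G$ be $Z_{-\infty}^0$ when treating $j<0$, and $Z_{r+1}^\infty$ when treating $j>0$. Then $-\log P(Z_1^r\mid G)$ equals $\sum_{i=1}^r-\log P(Z_i\mid Z_{-\infty}^{i-1})$ or $\sum_{i=1}^r-\log P(Z_i\mid Z_{i+1}^\infty)$, respectively. Each is an ergodic sum whose terms have mean $\cH(\bZ)$. Hence $\imath(Z_1^r;G)/r\to0$ almost surely. For each fixed $\tilde y$ we have $\P[(Y_1^r,\tilde y)\in\mathcal B_r]\le e^{-r\cI/2}$. So by Lemma~\ref{lem:basic}(i), the probability that $\imath(Z_1^r;G)\le r\cI/4$ and some $j$ of the given sign violates (\ref{eq:shifts}) is at most $r^2e^{-r\cI/4}$. The Borel--Cantelli lemma proves the claim.

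\emph{Step 2: small shifts.} Let $\lambda_j$ be the law of $\{(Y_i,\tilde Y_{i+j})\}_{i\in\mathbb Z}$, which is ergodic. Suppose that $\lambda_j=\lambda_0$ for some $j\ne0$. Then $\lambda_{aj}=\lambda_0$ for all integers $a$. Taking $aj\ge t$ gives
\[
I(Y_1^t;\tilde Y_1^t)=I(Y_1^t;\tilde Y_{aj+1}^{aj+t})\le\Delta_{\bZ}(t)=o(t),
\]
which contradicts $\cI>0$. So for every $j\ne0$, some finite pattern has different probabilities under $\lambda_j$ and $\lambda_0$.

\emph{Step 3: a test for alignment.} Given $r_0$, let $\mathcal G_t\subset\cY^t\times\cY^t$ consist of the pairs that pass two tests. First, their prefix of length $r$ lies in $\mathcal B_r$ for every $r_0\le r\le t$. Second, for every $0<|j|<r_0$, the frequency of the pattern from Step 2 is closer to its $\lambda_0$-probability than to its $\lambda_j$-probability. Consider the event
\begin{equation}\label{eq:signature}
(Y_1^t,\tilde Y_1^t)\in\mathcal G_t\quad\text{and}\quad(Y_1^t,\tilde Y_{j+1}^{j+t})\notin\mathcal G_t\ \text{ for all }0<|j|\le t^2.
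\end{equation}
If (\ref{eq:shifts}) holds for all $r\ge r_0$, then the aligned pair passes the first test, and every shift $r_0\le|j|\le t^2$ fails it at $r=|j|\wedge t$. By the ergodic theorem, with probability tending to $1$ as $t\to\infty$, the aligned pair passes the second test and the shifts $0<|j|<r_0$ fail it. Letting $r_0$ grow sufficiently slowly with $t$, the probability of (\ref{eq:signature}) tends to $1$.

\emph{Step 4: the estimator.} Put $t=\lceil\sqrt{2\ell}\,\rceil$. Call $k'$, $|k'|<\ell$, a \emph{candidate} if for some $a\in\{m,\ell-m-t\}$ we have
\[
m\le a-k'\le\ell-m-t\quad\text{and}\quad(u_{a+1}^{a+t},v_{a-k'+1}^{a-k'+t})\in\mathcal G_t.
\]
Let $\hat K$ be the candidate if it is unique, and $0$ otherwise. Let the true lag be $k$. With probability $1-o(1)$, (\ref{eq:coupling}) holds, and so does (\ref{eq:signature}) shifted by each of the two values of $a$. The tested pair is then $(Y_{a+1}^{a+t},\tilde Y_{a+j+1}^{a+j+t})$ with $j=k-k'$ and $|j|\le t^2$. So no $k'\ne k$ is a candidate. If $\ell-|k|\ge2m+t$, then $k$ is a candidate, with $a=m$ for $k\le0$ and $a=\ell-m-t$ for $k\ge0$. Since $2m+t=o(\ell)$, the proposition follows. \hfill$\blacksquare$

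\subsection{Two Lemmas on False Alarms}

The two lemmas of this subsection hold for every stationary source and every reading kernel.

\begin{lem}\label{lem:converse}
Let $\epsilon\in(0,1)$. For every set $\cD$ of pairs of reads there is a random variable $\zeta\ge0$ with $\E\zeta=o(\log n)$ such that, for every set $\cS$ of lags $|k|<\ell$,
\begin{equation}\label{eq:converse}
F(\cD)+\sum_{k\in\cS}\I[(U,V_k)\notin\cD]\ \ge\ \sum_{k\in\cS}\I[\imath_k\le(1-\epsilon)\log n]-\zeta.
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $\zeta$ count the lags $|k|<\ell$ for which
\begin{equation}\label{eq:badevent}
(U,V_k)\in\cD,\qquad\imath_k\le(1-\epsilon)\log n,\qquad F(\cD)\le2\ell.
\end{equation}
Then (\ref{eq:converse}) holds: it is trivial if $F(\cD)>2\ell$, and otherwise it holds term by term. It remains to show that (\ref{eq:badevent}) has probability $o(1)$.

Put $M=\lfloor n^{1-\epsilon/4}\rfloor$ and $G=(V_j)_{-M\le j\le-2\ell}$. Let $F'$ be the number of $j\in[-M,-2\ell]$ with $(U,V_j)\in\cD$. With probability $1-o(1)$ all these $j$ lie in $\cK$, and then $F'\le F(\cD)$.

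The reads in $G$ are taken from $X_{-\infty}^{-\ell}$, while $U$ and $V_k$ are taken from $X_{-\ell+1}^{2\ell}$. Therefore
\[
I(U;V_k,G)-I(U;V_k)\le I(U,V_k;G)\le\Delta_{\bX}(3\ell)=o(\log n).
\]
By Lemma~\ref{lem:basic}(ii) and Markov's inequality, $\imath(U;V_k,G)\le\imath_k+\frac\epsilon2\log n$ with probability $1-o(1)$. By Lemma~\ref{lem:basic}(i), the probability of (\ref{eq:badevent}) is thus at most
\begin{equation}\label{eq:afterchange}
o(1)+n^{1-\epsilon/2}\max_u\P\Big[V_k\in\cD^u,\ \#\{j\in[-M,-2\ell]:V_j\in\cD^u\}\le2\ell\Big],
\end{equation}
where $\cD^u:=\{v:(u,v)\in\cD\}$.

Fix $u$. Let $\mathcal E_i$ be the event that $V_i\in\cD^u$ and that at most $5\ell$ indices $j\in[i-M+\ell,i]$ have $V_j\in\cD^u$. Fewer than $3\ell$ indices lie in $(-2\ell,k]$, so the event in (\ref{eq:afterchange}) implies $\mathcal E_k$. Among any $M-\ell$ consecutive values of $i$, at most $5\ell$ of the events $\mathcal E_i$ occur, as is seen by considering the last one that does. Since $\{V_j\}$ is stationary, $\P[\mathcal E_k]\le5\ell/(M-\ell)$. Hence (\ref{eq:afterchange}) is $o(1)$.
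\end{IEEEproof}

\begin{lem}\label{lem:false}
For every $\epsilon>0$, we have $\P[F(\cA_\epsilon)\ge1]=o(1)$. Under (M1) or (M2), also $\E F(\cA_\epsilon)=o(\log n)$.
\end{lem}
\begin{IEEEproof}
Write $\cA=\cA_\epsilon$. Since $\sum_vQ(v)e^{\imath_k(u,v)}=1$ whenever $Q(u)>0$, for large $n$ we have
\begin{equation}\label{eq:section}
Q\{v:(u,v)\in\cA\}\le2\ell\,n^{-1-\epsilon}\le n^{-1-\epsilon/2}.
\end{equation}
Let $F^\pm$ count the $j\in[\ell,n]$ with $(U,V_{\pm j})\in\cA$, so that $F(\cA)\le F^++F^-$. Let $G^\pm=(V_{\pm j})_{\ell\le j\le n}$. By (\ref{eq:Delta}), $I(U;G^\pm)\le\Delta_{\bX}(\ell)$. So $\imath(U;G^\pm)\le\frac\epsilon4\log n$ with probability $1-o(1)$. Lemma~\ref{lem:basic}(i) and (\ref{eq:section}) now give
\[
\P[F^\pm\ge1]\le o(1)+n^{\epsilon/4}\cdot n\cdot n^{-1-\epsilon/2}=o(1).
\]

We turn to the mean. Since $P_{-j}(u,v)=P_j(v,u)$, the set $\cA$ is symmetric and $\E F^-=\E F^+$. For $j\ge\ell$, data processing gives $\|P_j-Q\otimes Q\|_{\mathrm{TV}}\le b(j-\ell+1)$. Hence
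\[
\E F^+\le n^{-\epsilon/2}+\sum_{s=1}^nb(s),
\]
which is $o(\log n)$ under (M2).

Now assume (M1), with $d(s_0)<1$. Call $j\in[\ell,n]$ a \emph{hit} if $(U,V_j)\in\cA$. Let $\tau_1$ be the first hit, and let $\tau_{i+1}$ be the first hit at or after $\tau_i+\ell+s_0$, with the value $\infty$ if there is none. Then $F^+\le(\ell+s_0)\,\#\{i:\tau_i<\infty\}$.

Fix $j$ and $u$. Let $g_u$ be the conditional probability, given $\bX$, that $(u,V_{j'})\in\cA$ for some $j'\in[j+\ell+s_0,n]$. It is a function of $X_{j+\ell+s_0+1}^\infty$ with values in $[0,1]$, and $\E g_u\le n^{-\epsilon/2}$ by (\ref{eq:section}). Applying the definition of $d(s_0)$ to the level sets of $g_u$ gives, almost surely and for large $n$,
\[
\E[g_u\mid X_{-\infty}^{j+\ell}]\le n^{-\epsilon/2}+d(s_0)\le\theta:=\frac{1+d(s_0)}2<1.
\]
The event $\{U=u,\tau_i=j\}$ depends only on reads taken from $X_{-\infty}^{j+\ell}$. Consequently $\P[\tau_{i+1}<\infty]\le\theta\,\P[\tau_i<\infty]$, and
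\[
\E F^+\le\frac{\ell+s_0}{1-\theta}\,\P[F^+\ge1]=o(\log n).
\]
\end{IEEEproof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:typical}}

\emph{Lower bounds.} Fix $\epsilon\in(0,1/2)$ and let
\begin{equation}\label{eq:short}
\cS_\epsilon:=\{k:\ |k|<\ell,\ (\ell-|k|)\cI\le(1-2\epsilon)\log n\}.
\end{equation}
Then $|\cS_\epsilon|\ge(1-2\epsilon)\phi_0\log n-O(1)$. By Lemma~\ref{lem:stable}, $\P[\imath_k>(1-\epsilon)\log n]=o(1)$ uniformly over $k\in\cS_\epsilon$. For any detector, $N$ is at least the left side of (\ref{eq:converse}). So $N\ge|\cS_\epsilon|-\zeta'$, where $\zeta'\ge0$ has mean $o(\log n)$. Taking expectations gives the lower bound of Theorem~\ref{thm:main}. Markov's inequality gives that of Theorem~\ref{thm:typical}. In both cases we finally let $\epsilon\downarrow0$.

\emph{Upper bounds.} If $\beta\cI\le1$, always declare $T=0$. Then $N=2\ell-1\sim\phi_0\log n$. Otherwise use the regions $\cD_k=\cA_\epsilon\cap\{\hat K=k\}$. At most $(1+2\epsilon)\phi_0\log n$ lags have $(\ell-|k|)\cI<(1+2\epsilon)\log n$. For all other lags $|k|<\ell$, Lemma~\ref{lem:stable} and Proposition~\ref{prop:align} give $P_k(\cD_k^c)=o(1)$. Therefore
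\[
N\le(1+2\epsilon)\phi_0\log n+F(\cA_\epsilon)+\zeta'',
\]
where $\zeta''\ge0$ has mean $o(\log n)$. Lemma~\ref{lem:false} shows that $F(\cA_\epsilon)=0$ with probability $1-o(1)$, and that $\E F(\cA_\epsilon)=o(\log n)$ under (M1) or (M2). Letting $\epsilon\downarrow0$ sufficiently slowly with $n$ completes both proofs. \hfill$\blacksquare$

\section{Proofs for Section \ref{sec:range}}

\subsection{Proof of Theorem \ref{thm:iff}}

\begin{lem}\label{lem:repeat}
Let the kernel be consistent and let $n$ be large. If $|k|<\ell$ and $t\ge\ell+|k|$, then every region $\cD_k$ satisfies
\[
P_k(\cD_k^c)+\nu(\cD_k)\ge\E\left[1\wedge\tfrac12R_t(n/4)\right].
\]
\end{lem}
\begin{IEEEproof}
Put $a=0\vee(-k)$. Let $\mathcal E$ be the set of $(y_1^t,\tilde y_1^t)$ with $(y_{a+1}^{a+\ell},\tilde y_{a+k+1}^{a+k+\ell})\in\cD_k$. By consistency, $P_j^{(t)}(\mathcal E)=P_{j+k}(\cD_k)$ for all $j$. If $t\le|j|\le n/4$, then $|j+k|\ge\ell$ and $w_{j+k}\ge\frac12$. With $\mu:=\frac12\sum_{t\le|j|\le n/4}P_j^{(t)}$, the left side is therefore at least
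\[
P_0^{(t)}(\mathcal E^c)+\mu(\mathcal E)\ge\sum_{y,\tilde y}P_0^{(t)}(y,\tilde y)\wedge\mu(y,\tilde y)=\E\left[1\wedge\tfrac12R_t(n/4)\right].
\]
\end{IEEEproof}

\emph{Sufficiency.} The lower bound holds by Theorem~\ref{thm:main}, and the upper bound is trivial for $\beta\le1/\cI$. So let $1/\beta<\gamma<\cI$, and put $t=\lceil\gamma^{-1}\log(2n)\rceil$. Choose $\epsilon_t\to0$ with $\P[R_t(e^{\gamma t})>\epsilon_t]\to0$. Let $\mathcal C_t$ be the set of pairs in the support of $P_0^{(t)}$ at which $R_t(e^{\gamma t})\le\epsilon_t$. Then
\[
P_0^{(t)}(\mathcal C_t)\to1,\qquad\sum_{t\le|j|\le2n}P_j^{(t)}(\mathcal C_t)\le\epsilon_t.
\]
If $\ell-|k|<t$, let $\cD_k$ be empty. Otherwise, let $\cD_k$ be the event that $\hat K=k$ and that the first $t$ pairs of symbols aligned by the lag $k$ form an element of $\mathcal C_t$. For these $k$, Proposition~\ref{prop:align} gives $P_k(\cD_k^c)=o(1)$. Also, $\ell\le|j|\le n$ implies $t\le|j-k|\le2n$, so
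\[
\nu(\cD_k)\le\sum_{\ell\le|j|\le n}P^{(t)}_{j-k}(\mathcal C_t)\le\epsilon_t.
\]
By (\ref{eq:decomp}), $n\Perr\le2t+o(\log n)$. Now let $\gamma\uparrow\cI$.

\emph{Necessity.} Suppose that for some $\gamma\in(0,\cI)$ and $c>0$, we have $\E[1\wedge R_t(e^{\gamma t})]\ge c$ for infinitely many $t$. Choose $\delta\in(0,\frac12)$ with $(1-2\delta)\cI>\gamma$, and put $\beta=(1-\delta)/\gamma>1/\cI$. For each such $t$ take $n=\lceil4e^{\gamma t}\rceil$, so that $\log n\sim\gamma t$ and $\ell\sim(1-\delta)t$.

Consider any detector. By Lemma~\ref{lem:repeat}, each lag $0\le k\le t-\ell$ contributes at least $c/2$ to (\ref{eq:decomp}). These lags have $\ell-k\ge2\ell-t\sim(1-2\delta)t$, so for large $t$ they lie outside the set $\cS_\epsilon$ of (\ref{eq:short}). Apply Lemma~\ref{lem:converse} to the set $\bigcup_{k\in\cS_\epsilon}\cD_k$, and use Lemma~\ref{lem:stable} as before. This shows that the lags in $\cS_\epsilon$ contribute at least $|\cS_\epsilon|-o(\log n)$ to (\ref{eq:decomp}). Adding the two contributions and letting $\epsilon\downarrow0$,
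\[
\limsup_{n\to\infty}\frac n{\log n}\Perr^*\ge\phi_0+\frac{c\delta}{2\gamma}.
\]
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:counter}}

\emph{The construction.} For each level $r\ge1$ we choose a period $p_r$, non-decreasing in $r$, and rates $q_{r,L}\ge0$ that vanish unless $4p_r\le L\le L_r$, for some finite $L_r$. Put
\[
\eta_r:=\sum_{r'\ge r}\sum_LLq_{r',L},\qquad\kappa_r:=\frac1{16p_r}\sum_LL^2q_{r,L},
\]
and assume that $\eta_1\le1/16$. Then $\eta_r\to0$.

Let $\bX^{(0)}$ be i.i.d.\ uniform. Independently for each $r$, each $L$ and each interval of $L$ consecutive integers, declare the interval \emph{active at level $r$} with probability $q_{r,L}$. Give each such interval an independent word $\omega$ with the law of the first $p_r$ symbols of $\bX^{(r-1)}$. Obtain $\bX^{(r)}$ from $\bX^{(r-1)}$ by overwriting each interval active at level $r$ with $\omega\omega\omega\cdots$. Conflicts within a level are resolved in favor of the later starting point, and then of the longer interval. The expected number of active intervals containing a given site is $\eta_1$. So each site changes finitely often, and $\bX^{(r)}$ converges to a stationary process $\bX$.

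\emph{Entropy.} We have $\P[X_i\ne X_i^{(0)}]\le\eta_1$. By Fano's inequality, $\cH(\bX)$ is arbitrarily close to $\log|\cX|$ when $\eta_1$ is small.

\emph{Mixing.} Deactivate all intervals that contain both $0$ and $s$. In the resulting process, the symbols up to time $0$ and those from time $s$ on are functions of disjoint sets of independent variables. This process differs from $\bX$ with probability at most $\sum_{r,L}(L-s)^+q_{r,L}$. Comparing the joint law and both marginals gives
\begin{equation}\label{eq:bbound}
b(s)\le3\sum_r\sum_{L>s}Lq_{r,L}.
\end{equation}
In particular $b(s)\to0$, so $\bX$ is ergodic.

\emph{Repeats.} Let $t\le p_r/2$. Let $P$ and $P'$ be the laws of a word of length $t$ in $\bX$ and in $\bX^{(r-1)}$, respectively. A given window of length $t$ meets an active interval of level at least $r$ with probability at most $\sum_{r'\ge r}\sum_L(L+t)q_{r',L}\le2\eta_r$. Hence $\|P-P'\|_{\mathrm{TV}}\le2\eta_r$.

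Call a pair consisting of an interval of length $L$ and a positive multiple $j$ of $p_r$ \emph{admissible} if each of $[1,t]$ and $[j+1,j+t]$ lies within one complete period of the interval. For $L\ge4p_r$, the number of admissible pairs is
\[
\binom{\lfloor L/p_r\rfloor}2(p_r-t+1)\ge\frac{3L^2}{32p_r}.
\]
For an admissible pair, consider the event that the interval is active at level $r$ and that no other active interval of level at least $r$ meets either window. Its probability is at least $q_{r,L}(1-4\eta_r)\ge\frac34q_{r,L}$. Conditionally on it, the two windows carry the same word, and this word has law $P'$. For fixed $j$ these events are disjoint. Hence, for every word $x$,
\[
\sum_{t\le j\le L_r}\P[X_1^t=X_{j+1}^{j+t}=x]\ge\kappa_rP'(x).
\]
For noiseless reads and $t\le p_r/2$, it follows that
\begin{equation}\label{eq:Rbound}
\E\left[1\wedge\tfrac12R_t(L_r)\right]\ge\sum_xP(x)\wedge\kappa_rP'(x)\ge(1\wedge\kappa_r)(1-2\eta_r).
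\end{equation}

\emph{Part (a).} Take $p_r=2r^2$ and $L_r=2^r$. For $r\ge r_0$ put $q_{r,L_r}=r^34^{-r}$, and let all other rates vanish. Then $\eta_1$ is arbitrarily small for large $r_0$, and (\ref{eq:bbound}) gives $b(s)=O(s^{-1}\log^3s)$. Also $\kappa_r=r/32$ for $r\ge r_0$.

Given $n$, put $r=\lfloor\log_2n\rfloor-2$ and $t=2\ell$. For large $n$ we have $L_r\le n/4$ and $t\le p_r/2$. By (\ref{eq:Rbound}) and Lemma~\ref{lem:repeat}, each of the $2\ell-1$ terms in (\ref{eq:decomp}) is at least $1-o(1)$ for noiseless reads. Any other kernel can be simulated from the noiseless reads, so it does no better. Always declaring $T=0$ gives the matching upper bound.

\emph{Part (b).} The assumptions imply that $\bar b(s)>0$ for all $s$. They also imply that, for some $c>0$, we have $\sum_{s\le n}\bar b(s)\ge2c\log n$ for infinitely many $n$. Put $\gamma=\frac12\log|\cX|$ and $L_0=1$. Choose $L_1<L_2<\cdots$ among these values of $n$, and set
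\[
t_r=\lceil\gamma^{-1}\log L_r\rceil,\qquad p_r=2t_r,\qquad a_r=4p_r.
\]
Since $\bar b(s)\to0$ and $a_r=\Theta(\log L_r)$, we may take each $L_r$ so large that
\[
L_{r-1}<a_r<L_r,\qquad\bar b(a_r)\le2^{-r}\bar b(L_{r-1}),\qquad\sum_{s\le a_r}\bar b(s)\le c\log L_r.
\]
Let $f_r(s):=\bar b(s\vee a_r)\,\I[s\le L_r]$. For a small $\alpha>0$, define the rates by
\[
Lq_{r,L}:=\alpha\left[f_r(L)-f_r(L+1)\right].
\]
They are non-negative, and vanish unless $a_r\le L\le L_r$.

Given $s$, let $r$ be the least positive index with $s\le L_r$. Then $f_{r'}(s)=0$ for $r'<r$, and $f_r(s)\le\bar b(s)$. For $r'>r$ we have $f_{r'}(s)\le\bar b(a_{r'})\le2^{-r'}\bar b(s)$. Thus $\sum_{r'}f_{r'}(s)\le2\bar b(s)$. It follows that $\eta_1\le2\alpha\bar b(1)$ and, by (\ref{eq:bbound}), that $b(s)\le6\alpha\bar b(s)$. For small $\alpha$ we therefore have $\eta_1\le1/16$, $b\le\bar b$ and $\cH(\bX)>\gamma$.

Finally, summation by parts gives
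\[
\sum_LL^2q_{r,L}=\alpha\sum_{s\ge1}f_r(s)\ge\alpha c\log L_r,
\]
so $\liminf_r\kappa_r\ge\alpha c\gamma/32>0$. Since $L_r\le e^{\gamma t_r}$, (\ref{eq:Rbound}) shows that $R_{t_r}(e^{\gamma t_r})$ does not tend to $0$ in probability. The necessity part of the proof of Theorem~\ref{thm:iff} gives the claim. \hfill$\blacksquare$

\section{Proofs for Section \ref{sec:indel}}

\subsection{Proof of Theorem \ref{thm:general}}

A rule that declares $T\ne0$ on a set $\cD$ has $n\Pdet=\E F(\cD)+\sum_{|k|<\ell}P_k(\cD^c)$. The lower bound is the expectation of (\ref{eq:converse}), with $\cS$ the set of all lags $|k|<\ell$; it is enough to treat $\epsilon<1$. For the upper bound take $\cD=\cA_\epsilon$. Then $P_k(\cD^c)\le\P[\imath_k\le(1+\epsilon)\log n]$, and Lemma~\ref{lem:false} bounds $\E F(\cD)$. For an ergodic kernel, Lemma~\ref{lem:stable} gives $\Lambda_n(a)/\log n\to2[\beta\wedge a/\cI]$ for every $a>0$. Letting $\epsilon\downarrow0$ proves the last statement. \hfill$\blacksquare$

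\subsection{Proof of Proposition \ref{prop:deletion}}

Let $k\ge0$. The two fragments consist of $k$ positions seen only by the first read, $\ell-k$ positions seen by both, and $k$ positions seen only by the second. Call a position \emph{silent} if all words produced from it are empty. This has probability $p$ in the outer segments, and some probability $p'\in[p^2,p]$ in the middle one. The numbers of non-silent positions in the three segments are independent binomial variables. Given these numbers, the law of the pair of reads does not depend on $k$.

For fixed $\pi\in(0,1)$, we have $\|\mathrm{Bin}(a,\pi)-\mathrm{Bin}(a+1,\pi)\|_{\mathrm{TV}}\to0$ as $a\to\infty$. Hence $\|P_k-P_{k+1}\|_{\mathrm{TV}}=o(1)$ uniformly for $\sqrt\ell\le k\le\ell-\sqrt\ell$, and symmetrically for negative lags. Fix $r$. Since the regions $\cD_k$ are disjoint, any $r$ consecutive lags in these ranges satisfy $\sum_kP_k(\cD_k)\le1+o(1)$. By (\ref{eq:decomp}), $n\Perr\ge2\ell(1-1/r)-o(\ell)$. Let $r\to\infty$. Always declaring $T=0$ gives the matching upper bound. \hfill$\blacksquare$

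\end{document}
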